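\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\LR}[1]{\langle #1\rangle}

\begin{document}

\title[Periodic Zakharov-Kuznetsov equation in three dimensions]{Loomis-Whitney-type inequalities and well-posedness of the periodic Zakharov-Kuznetsov equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional Zakharov-Kuznetsov equation is studied for data that are periodic in the direction of propagation. On $\T^2\times\R$ it is globally well-posed in the energy space, with unconditional uniqueness, and smooth solutions stay smooth. On $\T^3$ it is locally well-posed in spaces containing $H^s$ for every $s>4/3$, where $s>2$ was needed before. Both results follow from a Lipschitz estimate in the symplectic norm. This estimate rests on Loomis-Whitney-type inequalities that need no transversality hypothesis.
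\end{abstract}

\maketitle

\section{Introduction}
This article treats the Zakharov-Kuznetsov equation in its physical dimension,
\begin{equation}\label{ZK}
\partial_tu+\partial_x\Delta u=u\partial_xu,\qquad u(0)=u_0,\qquad (x,y,z)\in M,
\end{equation}
where $M$ is one of the manifolds
\[
\T^2\times\R:=\T\times\lambda_1\T\times\R,\qquad \T^3:=\T\times\lambda_1\T\times\lambda_2\T .
\]
Here $\T=\R/2\pi\Z$ and $\lambda_1,\lambda_2>0$ are arbitrary. Normalizing the period in $x$ is no restriction, by scaling. A \emph{solution} on an interval $J$ is a real-valued $u\in L^\infty(J;H^1)$ that satisfies the equation in the sense of distributions. Such a function is weakly continuous in $H^1$.

The equation describes ion-acoustic waves in a plasma with a magnetic field in the $x$-direction \cite{ZK,LLS}. Regular solutions conserve the mean $\Pi u=\frac1{2\pi}\int u\,dx$, which is a function of $(y,z)$, as well as
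\[
\int u^2\qquad\text{and}\qquad E(u)=\int\frac{|\nabla u|^2}2+\frac{u^3}6 .
\]
The last two quantities bound the $H^1$-norm, by the Gagliardo-Nirenberg inequality. The energy method \cite{BS,Kato} gives local well-posedness in $H^\sigma$ for $\sigma>5/2$. The basic question is whether this gap can be closed.

On $\R^3$ it can. Ribaud-Vento \cite{RV} and Molinet-Pilod \cite{MP} treated $s>1$, and Herr-Kinoshita \cite{HK} reached $s>-1/2$. For $\R^2$ see \cite{Kin}, and for $\R\times\T$ see \cite{MP,CL}. In all these works $x$ ranges over the line.

If $x$ is periodic, then $\Pi u$ does not disperse and the problem is quasilinear. On $\T^2$, local well-posedness was shown for $s>5/3$ by Linares-Panthee-Robert-Tzvetkov \cite{LPRT} and for $s>3/2$ by Schippa \cite{Sch}. Kinoshita-Schippa \cite{KS} lowered this to $s>1$ on rational tori by means of a nonlinear Loomis-Whitney inequality. In three dimensions the best result we know of is local well-posedness in $H^s(\T^3)$ for $s>2$ \cite{Sch}.

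Our first theorem closes the gap when two of the three directions are periodic. Set
\[
\|f\|_W^2=\|\Pi f\|_{L^2}^2+\||D_x|^{-1/2}(1-\Pi)f\|_{L^2}^2 .
\]

\begin{theorem}\label{thm1}
Let $M=\T^2\times\R$. For every real $u_0\in H^1$ there is a solution $u\in C(\R;H^1)$ of \eqref{ZK} that conserves mass and energy. Moreover:
\begin{enumerate}
\item[(i)] $u$ is the only solution in $L^\infty(J;H^1)$, for any bounded interval $J\ni0$.
\item[(ii)] The map $u_0\mapsto u$ is continuous from $H^1$ to $C([-T,T];H^1)$ for all $T$. If $\|u_0\|_{H^1},\|v_0\|_{H^1}\le R$, then
\[
\|u(t)-v(t)\|_W\le2e^{C(R)|t|}\|u_0-v_0\|_W .
\]
\item[(iii)] If $u_0\in H^\sigma$ with $\sigma>5/2$, then $u\in C(\R;H^\sigma)$.
\end{enumerate}
\end{theorem}

For the fully periodic problem, write frequencies as $n=(\xi,\mu)$ with $\mu=(\eta,\zeta)$, and let $\varphi(n)=\xi|n|^2$ be the dispersion relation. Define
\[
\|f\|_{\cH^s}=\|\LR n\LR{\varphi(n)}^{(s-1)/3}\hat f\|_{L^2}.
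\]
This norm measures $(s-1)/3$ time derivatives of the free wave in $H^1$. For $s\ge1$ we have $H^s\subseteq\cH^s$, and the two norms are equivalent on frequencies with $|\xi|\sim|n|$.

\begin{theorem}\label{thm2}
Let $M=\T^3$.
\begin{enumerate}
\item[(i)] Let $4/3<s<5/2$. For real data with $\|u_0\|_{\cH^s}\le R$ there is a solution $u\in C([-T,T];\cH^s)$, where $T=T(R)>0$. It depends continuously on $u_0\in\cH^s$.
\item[(ii)] Let $r>1/3$. Solutions are unique in the class $\LR{D_x}^ru\in L^\infty_tH^1$. An $H^\sigma$-solution, $\sigma>5/2$, continues as long as $\|\LR{D_x}^ru\|_{H^1}$ stays bounded.
\end{enumerate}
In particular, for $s>4/3$ solutions are unique in $L^\infty_tH^s$, and the lifespan of smooth solutions is bounded from below in terms of $\|u_0\|_{H^s}$.
\end{theorem}

\begin{remark}
We do not reach the energy space on $\T^3$, and global regularity there remains open. The loss of one third of a derivative comes from counting lattice points near a curve. The lossless decoupling theorem of Wan-Yang \cite{WY} does not remove it, because the Hessian of $\varphi$ is indefinite for $|\mu|>\sqrt3|\xi|$. We also do not claim that the isotropic spaces $H^s$, $4/3<s\le2$, are themselves preserved by the flow.
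\end{remark}

Both theorems come from a single estimate. The difference $w=u-v$ of two solutions satisfies
\begin{equation}\label{lin}
\cL w:=(\partial_t+\partial_x\Delta)w=\partial_x(Uw),\qquad U=\tfrac12(u+v).
\end{equation}
Suppose that $u$ and $v$ are bounded by $R$ on a short interval $J=[t_1,t_2]$, in $H^1$ or in the norm of Theorem \ref{thm2}(ii), respectively. For a short-time norm $F_2^{-1/2}$ we prove
\begin{equation}\label{scheme}
\left\{\begin{array}{rl}
\|w\|_{F_2^{-1/2}}&\lesssim\ \sup_J\|w(t)\|_W,\\[2pt]
\big|\|w(t_2)\|_W^2-\|w(t_1)\|_W^2\big|&\lesssim\ |J|^{1/4}R\,\|w\|_{F_2^{-1/2}}^2 .
\end{array}\right.
\end{equation}
Applied to time translates of one solution, the resulting Lipschitz bound controls $\|\partial_tu\|_W\approx\||D_x|^{1/2}\Delta u\|_{L^2}$. Thus no separate short-time energy estimate is needed for higher norms.

The choice of $W$ is essential. Apart from a term involving $\Pi w$, the only interactions that change $\|w\|_W$ are those in which $U$ carries the largest $x$-frequency. For these, the Loomis-Whitney argument leads in each plane $\xi=\mathrm{const}$ to two annuli with well-separated centers. Their tangencies are governed by an explicit polynomial in $\xi$, one of whose roots can be located by signs alone. This replaces the Whitney decompositions of \cite{Kin,KS}.

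Several tools are taken from earlier work. Frequency dependent time localization goes back to \cite{IKT}, and our elementary version of it is close to \cite{MV}. Norms of type $H^{-1/2}$ were used for the linearized Benjamin-Ono equation in \cite{IT}. Lemma \ref{lem:CS} is the Cauchy-Schwarz argument of \cite{KSt,KS} for the inequalities of \cite{BCW,BHT}. The passage from a weak Lipschitz bound to continuity in the energy space is classical; it was recently used for KP-I on $\T^2$ in \cite{BR}.

Section \ref{sec:not} fixes notation, and Section \ref{sec:nl} contains the short-time nonlinear estimates. The Loomis-Whitney-type inequalities are proved in Section \ref{sec:LW}, and \eqref{scheme} in Section \ref{sec:en}. The theorems are deduced in Section \ref{sec:pf}.

\section{Notation}\label{sec:not}
The letters $A,B,K,N,X,Z$ denote dyadic numbers $\ge1$. Implicit constants may depend on the periods and on the exponents, and $\|\cdot\|$ is the $L^2$-norm.

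The transverse frequency $\mu$ ranges over $\Gamma=\lambda_1^{-1}\Z\times\R$ or $\Gamma=\lambda_1^{-1}\Z\times\lambda_2^{-1}\Z$. Sets of frequencies are measured, and integrals are taken, with the natural product of counting and Lebesgue measures. We write $S(t)=e^{it\varphi(D)}$, and $D_\perp$ for the multiplier $\mu$.

Frequency projections refer to $x$ only. The operator $P_1$ projects to $|\xi|\le1$, and $P_X$ projects to $X\le|\xi|<2X$ for $X\ge2$. We abbreviate $f_X=P_Xf$.

To treat both manifolds at once, let
\[
r=\kappa=0\ \text{ on }\T^2\times\R,\qquad \tfrac13<r<\tfrac12,\ \ \kappa=\tfrac23\ \text{ on }\T^3,
\]
and set $\|f\|_Y=\|\LR{D_x}^rf\|_{H^1}$. Then
\begin{equation}\label{prod}
\|\LR{D_x}^{2/3}\LR{D_\perp}^\kappa f\|\lesssim\|f\|_Y,\qquad
\|\LR{D_x}^{1/2}\LR{D_\perp}^\kappa(fg)\|\lesssim\|f\|_Y\|g\|_Y .
\end{equation}
The first bound is clear. For $\kappa=0$ the second is $H^1\cdot H^1\subseteq H^{1/2}$, which holds on both manifolds. For $\kappa=2/3$ it follows from $Y\subseteq H_x^{r+1/6}H^{5/6}_{y,z}$, since $r+1/6>1/2$ and $H^{5/6}\cdot H^{5/6}\subseteq H^{2/3}$ in two dimensions.

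We use that a semialgebraic subset of $\R$ of bounded complexity has $O(1)$ components, and that a semialgebraic function of bounded complexity has $O(1)$ intervals of monotonicity \cite{BCR}.

\begin{lemma}\label{lem:meas}
Let $G\subseteq\R^2$ be bounded and defined by $O(1)$ polynomial inequalities of degree at most two.
\begin{enumerate}
\item[(i)] Its measure in $\lambda_1^{-1}\Z\times\R$ is $\lesssim\operatorname{area}(G)+\sup_\eta|\{\zeta:(\eta,\zeta)\in G\}|$.
\item[(ii)] It meets $\lesssim1+\operatorname{diam}(G)+\operatorname{area}(G)$ squares of a unit grid.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compare the sum over $\eta$ with the integral on each interval where the length of the section is monotone. For (ii), a square that meets $G$ either lies in $G$ or meets one of the $O(1)$ conic arcs forming its boundary.
\end{proof}

In particular, for $\Lambda\ge1$, $o\in\R^2$ and $c\in\R$,
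\begin{equation}\label{ann}
\big|\{\mu\in\Gamma:\big||\mu-o|^2-c\big|\le\Lambda\}\big|\lesssim
\begin{cases}\Lambda&\text{on }\T^2\times\R,\\ \Lambda+K&\text{on }\T^3,\end{cases}
\end{equation}
where in the second case $\mu$ is restricted to a square of side $K$. The first bound is the one behind the Strichartz estimate of \cite{TT}.

We turn to the short-time norms. For an interval $I$ let
\[
\|v\|_I=\Big(\frac1{|I|}\int_I\|v(t)\|^2dt\Big)^{1/2},\qquad\|v\|_{F(I)}=\|v\|_I+|I|\,\|\cL v\|_I .
\]
The latter is the rescaled $H^1(I;L^2)$-norm of $S(-t)v(t)$. Hence, for $I'\subseteq I$,
\begin{gather}
\sup_I\|v(t)\|+\int_I\|\cL v\|\,dt\lesssim\|v\|_{F(I)},\label{emb}\\
\|v\|_{F(I')}\le\sup_I\|v(t)\|+(|I'|/|I|)^{1/2}\|v\|_{F(I)}\lesssim\|v\|_{F(I)}.\label{sub}
\end{gather}
Fix an interval $J$ of length $T\le1$, and let $\cI_X$ be its partition into $X$ equal parts. For $q\in\{2,\infty\}$ put
\[
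\beta_X(w)=\Big(\frac1X\sum_{I\in\cI_X}\|w_X\|_{F(I)}^q\Big)^{1/q},\qquad\|w\|_{F_q^\rho}=\|X^\rho\beta_X(w)\|_{\ell^q_X},
\]
with maxima if $q=\infty$.

\section{Short-time nonlinear estimates}\label{sec:nl}
\begin{lemma}\label{lem:bil}
Let $v,v'$ have single $x$-frequencies $\xi,\xi'$ with $1\le\max(|\xi|,|\xi'|)\sim X$. If $|I|\sim T/X$, then
\[
\|vv'\|_I\lesssim T^{-1/2}\|\LR{D_\perp}^\kappa v\|_{F(I)}\|v'\|_{F(I)} .
\]
\end{lemma}
\begin{proof}
By Duhamel's formula and \eqref{emb} it suffices to treat free waves $v=S(t)f$, $v'=S(t)g$. On $\T^3$ we may assume that $\hat f$ and $\hat g$ are supported in squares of side $K$, and we may lose $K^{1/2}$. Indeed, decompose $f$ into pieces with $\LR\mu\sim K$, use almost orthogonality in $g$, and sum over $K$ using $\kappa>1/2$.

Suppose that $|\xi+\xi'|\ge\frac12\max(|\xi|,|\xi'|)$. Multiply $vv'$ by a Schwartz function of $Xt$ that is $\gtrsim1$ on $I$ and has compactly supported Fourier transform. The space-time Fourier transform at $(\tau,\mu)$ then involves only those $\mu'$ for which
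\[
\xi^3+\xi'^3+\xi|\mu'|^2+\xi'|\mu-\mu'|^2=\tau+O(X).
\]
This is an annulus as in \eqref{ann} with $\Lambda\sim1$. The Cauchy-Schwarz inequality gives $\|vv'\|_{L^2(I\times M)}\lesssim X^{-1/2}\|f\|\|g\|$, with an additional factor $K^{1/2}$ on $\T^3$. This is the claim.

In the remaining case $|\xi|\sim|\xi'|\sim X$, and we apply the first case to $v^2$ and $v'^2$.
\end{proof}

\begin{proposition}\label{prop:nl}
Let $\gamma\in\{1/2,2/3\}$, $|\rho|\le1/2$, $|\rho|<\gamma$ and $q\in\{2,\infty\}$. Let $U,w\in L^\infty(J;H^1)$ satisfy $\cL w=\partial_x(Uw)$. Assume that for all $X$
\begin{equation}\label{hyp}
\sup_J\|\LR{D_\perp}^\kappa U_X\|\le R_1X^{-2/3},\qquad\max_{I\in\cI_X}\|\LR{D_\perp}^\kappa U_X\|_{F(I)}\le R_1X^{-\gamma}.
\end{equation}
Then
\[
\|w\|_{F_q^\rho}\lesssim\sup_J\|\LR{D_x}^\rho w(t)\|+T^{1/2}R_1\|w\|_{F^\rho_q}.
\]
\end{proposition}
\begin{proof}
The terms $\|w_X\|_I$ contribute at most the first expression on the right. It remains to bound the $q$-mean of $\frac TX\|\partial_xP_X(U_Aw_B)\|_I$ over $I\in\cI_X$.

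Let $X^*=\max(A,B,X)$. Passing to the finer partition $\cI_{X^*}$ does not decrease this mean. For $I\in\cI_{X^*}$, Lemma \ref{lem:bil} and Young's inequality in $\xi$ give
\[
\tfrac TX\|\partial_xP_X(U_Aw_B)\|_I\lesssim T^{1/2}\min(A,B,X)^{1/2}\|\LR{D_\perp}^\kappa U_A\|_{F(I)}\|w_B\|_{F(I)} .
\]
By \eqref{sub} and \eqref{hyp}, the mean is therefore bounded by
\[
T^{1/2}R_1\min(A,B,X)^{1/2}\big(A^{-2/3}+(A/X^*)^{1/2}A^{-\gamma}\big)\beta_B(w).
\]
The two largest of $A,B,X$ are comparable. Multiply by $X^\rho$ and sum over $A$. The coefficient of $T^{1/2}R_1B^\rho\beta_B(w)$ is then
\[
\lesssim1\ \text{ if }B\sim X,\qquad\lesssim(B/X)^{\gamma-\rho}\ \text{ if }B\ll X,\qquad\lesssim(X/B)^{\gamma+\rho}\ \text{ if }B\gg X .
\]
Schur's test finishes the proof.
\end{proof}

\begin{corollary}\label{cor:sol}
Let $u$ be a solution with $\sup_J\|u\|_Y\le R$, where $R\ge1$ and $T^{1/2}R^2\ll1$. Then
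\begin{equation}\label{uF}
\max_{I\in\cI_X}\|\LR\nabla u_X\|_{F(I)}\lesssim RX^{-r}.
\end{equation}
In particular, $u$ satisfies \eqref{hyp} with $\gamma=2/3$ and $R_1\sim R$.
\end{corollary}
\begin{proof}
By the equation and \eqref{prod}, $u$ satisfies \eqref{hyp} with $\gamma=1/2$ and $R_1\sim R^2$. This also shows $\|u\|_{F^r_\infty}<\infty$.

Apply Proposition \ref{prop:nl} with $\rho=r$ and $q=\infty$ twice. First take $w=u$ and $U=u/2$. Then take a spatial difference quotient $w=(u(\cdot+h)-u)/|h|$ and $U=(u(\cdot+h)+u)/2$. In both cases the last term can be absorbed. Letting $h\to0$ gives \eqref{uF}. The final assertion holds because $1-\kappa+r\ge2/3$.
\end{proof}

\section{Loomis-Whitney-type inequalities}\label{sec:LW}
The resonance function is
\begin{equation}\label{Om}
\begin{split}
\Omega(a,b)&=\varphi(a+b)-\varphi(a)-\varphi(b)\\
&=3\xi_a\xi_b(\xi_a+\xi_b)+\xi_b|\mu_a|^2+\xi_a|\mu_b|^2+2(\xi_a+\xi_b)\mu_a\cdot\mu_b .
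\end{split}
\end{equation}
For $A\le X$ and $\Lambda\ge1$ let
\[
\cR=\{(a,b):\ A\le\xi_a<2A,\ \ X\le\xi_b<2X,\ \ |\Omega(a,b)|\le\Lambda X\}.
\]

\begin{proposition}\label{prop:LW}
Let $f,g,h\ge0$. On $\T^2\times\R$ we have
\begin{equation}\label{LW1}
\iint_\cR f(a)g(b)h(a+b)\,da\,db\lesssim\Lambda^{3/4}(X/A)^{1/4}\|f\|\|g\|\|h\| .
\end{equation}
On $\T^3$ we have, for every $\ep>0$,
\begin{equation}\label{LW2}
\iint_\cR f(a)g(b)h(a+b)\,da\,db\lesssim_\ep\Lambda^{3/4}(AX)^{-1/2}X^{1/3+\ep}\|f\|\|g\|\big\||n|h\big\| .
\end{equation}
\end{proposition}

\subsection{Reduction to two annuli}
For $\cR'\subseteq\cR$, let $C(\cR')$ be the norm of the trilinear form restricted to $\cR'$, as a form on $L^2\times L^2\times L^2$. Set
\[
G=G(p,p')=\{n:\ (p,n-p)\in\cR',\ (n-p',p')\in\cR'\}.
\]

\begin{lemma}\label{lem:CS}
We have $C(\cR')^2\le\sup_{p,p'}|G(p,p')|$.

On $\T^3$, suppose that for each $n$ the set $\{a:(a,n-a)\in\cR'\}$ is divided into at most $\ell$ classes. Then $C(\cR')^2\le\ell\sup_{p,p'}|G^*(p,p')|$, where $G^*$ consists of those $n\in G$ for which $p$ and $n-p'$ lie in the same class.
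\end{lemma}
\begin{proof}
The first assertion is the case of one class. Fix $n$ and write $a\approx a'$ if $a$ and $a'$ lie in the same class. By the Cauchy-Schwarz inequality over the classes, and then by $2st\le s^2+t^2$ and symmetry,
\begin{align*}
\Big(\int1_{\cR'}(a,n-a)f(a)g(n-a)\,da\Big)^2&\le\ell\iint_{a\approx a'}f(a)g(n-a)f(a')g(n-a')\\
&\le\ell\iint_{a\approx a'}f(a)^2g(n-a')^2 .
\end{align*}
Put $p=a$ and $p'=n-a'$, and integrate in $n$.
\end{proof}

For $n=(\xi,\mu)$, formula \eqref{Om} gives
\begin{equation}\label{Phi}
\Phi:=\frac{\Omega(p,n-p)}{\xi_p}=|\mu|^2-2o\cdot\mu+\xi k,
\end{equation}
where
\[
\theta=\mu_p/\xi_p,\qquad o=-(\xi-\xi_p)\theta,\qquad k=3(\xi-\xi_p)-\xi_p|\theta|^2 .
\]
Primes denote the same quantities for $p'$. For $n\in G$, the variable $\xi$ takes at most $A$ values, and $\mu$ lies in two annuli with centers $o$ and $o'$:
\begin{equation}\label{two}
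|\Phi|\le L:=\Lambda X/A,\qquad|\Phi'|\le\Lambda .
\end{equation}
By \eqref{ann} it follows that
\begin{equation}\label{triv}
|G|\lesssim A\Lambda\ \text{ on }\T^2\times\R,\qquad|G\cap\{|n|\lesssim N\}|\lesssim A(\Lambda+N)\ \text{ on }\T^3 .
\end{equation}
These bounds will suffice for $\Lambda>A^2$. For the rest of this subsection let $\Lambda\le A^2$.

On $\cR$ we then have $|\Omega|\le\xi_a\xi_b(\xi_a+\xi_b)$, and \eqref{Om} yields
\[
-2(\xi_a+\xi_b)\mu_a\cdot\mu_b\ge2\xi_a\xi_b(\xi_a+\xi_b)+\xi_b|\mu_a|^2+\xi_a|\mu_b|^2 .
\]
Together with $\varphi(b)\le\varphi(a+b)+|\Omega|$, this implies
\begin{equation}\label{size}
-\mu_a\cdot\mu_b\ge AX,\qquad A\lesssim|\mu_a|\lesssim|\mu_b|\lesssim\frac XA|\mu_a|,\qquad|a|\lesssim|b|\lesssim|a+b| .
\end{equation}

Divide the plane into twelve sectors of angle $\pi/6$, each contained in a closed quadrant. Splitting $\cR$ into $O(1)$ pieces, we may assume that $\mu_a$ and $\mu_b$ lie in fixed sectors. Since $\mu_a\cdot\mu_b<0$, the angle between $\theta$ and $\theta'$ is at least $\pi/6$. Put $\varrho=X|\theta|$. For $n\in G$, \eqref{size} gives
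\begin{equation}\label{sep}
X,\ |n|,\ |o'|\lesssim\varrho,\qquad d:=|o-o'|\sim|o|\sim\varrho,\qquad|\theta-\theta'|\ge|\theta|/2,\qquad L\lesssim\varrho^2 .
\end{equation}

Fix a value of $\xi$ that occurs in $G$. Choose orthonormal coordinates $(y_1,y_2)$ in the $\mu$-plane with origin $o'$ and with the $y_1$-axis through $o$. The difference $\Phi-\Phi'$ is an affine function of $y_1$ with slope $\pm2d$. Thus \eqref{two} confines $y_1$ to an interval of length $O(L/\varrho)=O(\Lambda/A)$.

For fixed $y_1$, the admissible $y_2$ have measure $O(\Lambda^{1/2})$. Since $|y_1|\lesssim\varrho$, the quantity $y_2^2$ varies by $O(L)$ overall. Hence the planar set \eqref{two}
\begin{equation}\label{slice}
\text{has area }O(\Lambda^{3/2}/A)\text{ and lies in two rectangles of size }O(\Lambda/A)\times O(L^{1/2}).
\end{equation}

Tangencies of the circles $\Phi=0$ and $\Phi'=0$ are detected by the polynomial
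\begin{equation}\label{P}
\cP(\xi)=(o\wedge o')^2-\xi\,(o-o')\cdot(k'o-ko')-\tfrac14\xi^2(k-k')^2 .
\end{equation}
Note that $k-k'$ does not depend on $\xi$. So $\cP$ has degree at most four, and its coefficient of $\xi^4$ is
\begin{equation}\label{lead}
(\theta\wedge\theta')^2-3|\theta-\theta'|^2 .
\end{equation}
Let $m=\mu-o$ and $m'=\mu-o'$. For every $\mu$ we have
\begin{equation}\label{gram}
\cP(\xi)=(|m|^2-\Phi)(|m'|^2-\Phi')-\big(m\cdot m'-\tfrac12(\Phi+\Phi')\big)^2,
\end{equation}
because the three brackets equal $|o|^2-\xi k$, $|o'|^2-\xi k'$ and $o\cdot o'-\xi(k+k')/2$. Consequently, if $|m|,|m'|\lesssim\varrho$ and $|\Phi|,|\Phi'|\lesssim\varrho^2$, then
\begin{equation}\label{Pest}
\cP(\xi)=(m\wedge m')^2+O\big(\varrho^2(|\Phi|+|\Phi'|)\big).
\end{equation}

Finally, recall that a monic polynomial of degree $j$ has modulus at most $H$ at only $O(1+H^{1/j})$ integers.

\subsection{The inequality on $\Z^2\times\R$}
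We prove \eqref{LW1}. By \eqref{triv} we may assume $\Lambda\le A^2$. Choose $Z_0\sim\Lambda^{1/2}$ and split $\cR$ into the pieces
\[
\max(|\zeta_a|,|\zeta_b|)\le Z_0\qquad\text{and}\qquad Z/2<\max(|\zeta_a|,|\zeta_b|)\le Z\quad(Z>Z_0).
\]
For the first piece we put $Z=Z_0$. For $Z>Z_0$, two of the numbers $|\zeta_a|,|\zeta_b|,|\zeta_a+\zeta_b|$ are comparable to $Z$. Hence the pieces can be summed by the Cauchy-Schwarz inequality, and we may fix $Z$.

\smallskip
\emph{Step 1: the measure of a slice.} Let $(a,b)\in\cR$ and $n=a+b=(\xi,\eta,\zeta)$. The $\zeta$-components of $\mu-o$ for the circles of $a$ and of $b$ are $z_a=\zeta+\xi_b\zeta_a/\xi_a$ and $z_b=\zeta+\xi_a\zeta_b/\xi_b$. We have
\[
\frac{\xi_a}\xi z_a=\zeta_a+\frac{\xi_a}\xi\zeta_b,\qquad z_b=\zeta_a+\frac\xi{\xi_b}\zeta_b,\qquad1\le\frac\xi{\xi_b}-\frac{\xi_a}\xi\le3 .
\]
So for $Z>Z_0$ we can split once more and assume that either $|z_b|\gtrsim Z$ throughout or $|z_a|\gtrsim ZX/A$ throughout.

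For fixed $(\xi,\eta)$, the second or the first condition in \eqref{two}, respectively, then confines $\zeta$ to a set of measure $O(\Lambda/Z)$. For $Z=Z_0$ the same bound follows from $|\Phi'|\le\Lambda$ alone. By Lemma \ref{lem:meas}(i) and \eqref{slice}, each slice $\xi=\mathrm{const}$ of $G$ has measure
\begin{equation}\label{st1}
\lesssim\Lambda^{3/2}/A+\Lambda/Z .
\end{equation}

\emph{Step 2: the number of slices.} We claim that $G$ has $O(Z(X/A)^{1/2})$ nonempty slices. As there are at most $A$ of them, we may assume $Z\ll A$.

By \eqref{size} we then have $\eta_a\eta_b<0$ and $|\eta_a|\sim|\mu_a|$. Since the sectors are fixed, we may assume $\eta_p>0>\eta_{p'}$.

Replace the $\zeta$-components of $p,p',n$ by zero. Until the end of this step, the quantities \eqref{Phi} and \eqref{P} refer to the projected points. Thus $\theta>0>\theta'$ and $o,o'$ are scalars, and $X\theta\sim\varrho$. The projection changes $\Omega$ by $O(XZ^2)$, and $\Lambda\lesssim Z^2$. Hence $|\Phi|+|\Phi'|\lesssim Z^2X/A\lesssim\varrho^2$. As $m\wedge m'=0$, \eqref{Pest} gives
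\begin{equation}\label{up}
|\cP(\xi)|\lesssim\varrho^2Z^2X/A .
\end{equation}

Now $\cP=-\xi Q_3$, where
\[
Q_3=(o-o')(k'o-ko')+\tfrac14\xi(k-k')^2
\]
is a cubic with leading coefficient $3(\theta-\theta')^2$. At $\xi=0$ we have $o>0>o'$ and $k,k'<0$, so $Q_3(0)<0$. At $\xi^*=(\eta_p-\eta_{p'})/(\theta-\theta')>0$ we have $o=o'$, so $Q_3(\xi^*)\ge0$. Therefore $Q_3$ has a root $\xi_0\le\xi^*$, and
\[
Q_3=3(\theta-\theta')^2(\xi-\xi_0)Q_2
\]
with $Q_2$ a monic quadratic. If $\xi$ occurs in $G$, then
\[
(\theta-\theta')(\xi-\xi_0)\ge(\theta-\theta')(\xi-\xi^*)=(\xi-\xi_p)\theta-(\xi-\xi_{p'})\theta'\ge X\theta .
\]
Thus $|\cP(\xi)|\gtrsim\varrho^2|Q_2(\xi)|$. By \eqref{up} we get $|Q_2(\xi)|\lesssim Z^2X/A$, which proves the claim.

\smallskip
Sum the first term of \eqref{st1} over at most $A$ slices, and the second by Step 2. This gives $|G|\lesssim\Lambda^{3/2}+\Lambda(X/A)^{1/2}$, and \eqref{LW1} follows from Lemma \ref{lem:CS}.\qed

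\subsection{The inequality on $\Z^3$}
We use the following theorem of Branton-Sargos \cite{BrS}; see also \cite[Chapter 5]{Bor}.

\begin{theorem}\label{thm:BS}
Let $\psi$ be $C^2$ on an interval of length $l$, with $0<\nu\le|\psi''|\le2\nu$. Let $0<\delta<1/4$. Then the number of integers $\xi$ in this interval with $\operatorname{dist}(\psi(\xi),\Z)\le\delta$ is
\[
\lesssim l\nu^{1/3}+l\delta+(\delta/\nu)^{1/2}+1 .
\]
\end{theorem}

For $N\ge X$, let $\cR_N$ be the part of $\cR$ where $N\le|a+b|<2N$. We show that
\begin{equation}\label{goal}
C(\cR_N)^2\lesssim\Lambda^{3/2}\min\Big(N,\ \frac{N^2}{AX}X^{2/3}\log^2(2X)\Big).
\end{equation}
This gives \eqref{LW2} upon summing the second bound over $N\le X^2$ and the first over $N>X^2$.

If $\Lambda>A^2$, then \eqref{triv} gives $|G|\lesssim\Lambda^{3/2}N/A$, which suffices. If $\Lambda\le A^2$, then \eqref{slice} gives
\[
|G|\lesssim A(1+\Lambda/A)L^{1/2}=(\Lambda AX)^{1/2}+\Lambda^{3/2}(X/A)^{1/2}.
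\]
This proves the first bound in \eqref{goal}. It also proves the second unless
\begin{equation}\label{range}
\Lambda N^2\le cA^{3/2}X^{5/6}.
\end{equation}
We fix a small constant $\varsigma>0$, and then $c>0$ small in terms of $\varsigma$. Under \eqref{range} the number $X$ is large, and
\begin{equation}\label{range2}
A\ge X^{7/9},\qquad N/A\le X^{2/9},\qquad N\le X^{7/6},\qquad\delta:=\Lambda X^{2/3}/A\le c .
\end{equation}
Note that $L=\delta X^{1/3}$.

\smallskip
\emph{Step 1: the classes.} Fix $n$, and let $(a,b)\in\cR_N$ with $a+b=n$. From \eqref{size} and
\[
\xi_b(|b|^2-|n|^2)=\xi_a(|n|^2-|a|^2)-\Omega
\]
we see that $\mu_b$ lies in an annulus of radius $O(N)$ and area $O(AN^2/X)$. By Lemma \ref{lem:meas}(ii), rescaled, the possible $a$ can be divided into $O(N^2/(AX))$ sets of diameter at most $\varsigma A$.

Subdivide these sets according to the value of $|n|^2-|a|^2$. Use intervals of length $\varsigma X^2$ inside $[-X^2,X^2]$, and intervals with endpoints in ratio $1+\varsigma$ outside. We obtain $\ell\lesssim N^2(AX)^{-1}\log X$ classes, and every $n\in G^*$ satisfies
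\begin{equation}\label{class}
|n-p-p'|\le\varsigma A,\qquad\big||p|^2-|n-p'|^2\big|\le\varsigma\big(X^2+\big||n|^2-|n-p'|^2\big|\big).
\end{equation}
By Lemma \ref{lem:CS} it remains to prove $|G^*|\lesssim\Lambda X^{2/3}\log X$. We distinguish points by the size of $|y_2|=|m\wedge m'|/d$.

\smallskip
\emph{Step 2: points with $|y_2|\le X^{1/3}$.} Suppose there is such a point in $G^*$. With $e=\mu-\mu_p-\mu_{p'}$ we have $m=\xi\theta+\xi_{p'}\theta'+e$ and $m'=\xi_p\theta+\xi\theta'+e$. Hence
\[
m\wedge m'=(\xi^2-\xi_p\xi_{p'})\,\theta\wedge\theta'+e\wedge(o-o').
\]
Here $\xi^2-\xi_p\xi_{p'}\ge\xi(\xi-\xi_p)\ge X^2$ and $|e|\le\varsigma A$. It follows that $|\theta\wedge\theta'|\lesssim(X^{-2/3}+\varsigma)|\theta|$.

By \eqref{sep}, the coefficient \eqref{lead} is therefore at most $-|\theta|^2/2$. Since $\cP(0)\ge0$, the polynomial $\cP$ has a root in $(-\infty,0]$. For $\xi\ge X$ we obtain $|\cP(\xi)|\gtrsim|\theta|^2X|Q(\xi)|$ with a monic cubic $Q$.

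On the other hand, \eqref{Pest} gives $|\cP(\xi)|\lesssim\varrho^2X^{2/3}$ at the points in question. Thus $|Q(\xi)|\lesssim X^{5/3}$, which leaves $O(X^{5/9})$ values of $\xi$. By \eqref{slice} and \eqref{range2}, each slice contains $O(L^{1/2})=O(\Lambda^{1/2}X^{1/9})$ lattice points. The total is $O(\Lambda^{1/2}X^{2/3})$.

\smallskip
\emph{Step 3: points with $|y_2|>X^{1/3}$.} For these points \eqref{Pest} gives $\cP(\xi)/d^2=y_2^2+O(L)>0$. On the line $\Phi=\Phi'$, identity \eqref{gram} reads $\cP=d^2(y_2^2-\Phi)$. Hence the circles $\Phi=0$ and $\Phi'=0$ meet in two points $\mu_\pm(\xi)$, whose $y_2$-coordinates are $\pm\sqrt{\cP}/d$. Our point lies within
\[
O(L/\varrho+LX^{-1/3})=O(\delta)
\]
of one of them.

Fix the sign and write $n(\xi)=(\xi,\mu_\pm(\xi))$ for real $\xi$. This curve is analytic where $\cP>0$ and $d>0$, and it is semialgebraic of bounded complexity. Let $\mathcal J$ be the set of such $\xi$ for which $n(\xi)$ satisfies \eqref{class} with $2\varsigma$ in place of $\varsigma$. Since $N\delta\ll\varsigma X^2$, this set contains all values of $\xi$ that we have to count. We claim that
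\begin{equation}\label{curv}
|n''(\xi)|\gtrsim A/N^2\qquad(\xi\in\mathcal J).
\end{equation}

Fix $\xi\in\mathcal J$ and write $n=n(\xi)$, $b=n-p$ and $a=n-p'$. Let $\tau=n'(\xi)$, whose first component is $1$. For $v\in\R^3$ put
\[
V(v)=\tau\cdot\nabla\varphi(v),\qquad q(v)=\tfrac12D^2\varphi(v)(\tau,\tau)=\xi_v|\tau|^2+2v\cdot\tau .
\]
The function $q$ is linear, and $|q(v)|\le3|v||\tau|^2$. Since $V(v)=|v|^2+2\xi_v\,v\cdot\tau$, we have
\begin{equation}\label{id}
V(v)=|v|^2+\xi_vq(v)-\xi_v^2|\tau|^2,\qquad\varphi(v)=\xi_vV(v)-\xi_v^2q(v)+\xi_v^3|\tau|^2 .
\end{equation}
Along the curve, $\varphi(n)-\varphi(b)=\varphi(p)$ and $\varphi(n)-\varphi(a)=\varphi(p')$. Differentiating once and twice gives
\[
V(n)=V(b)=V(a),\qquad|q(p)|+|q(p')|\lesssim N^2|n''| .
\]
For \eqref{curv} it therefore suffices to rule out $|q(p)|+|q(p')|\le\varsigma A|\tau|^2$.

Assume this inequality. By the first condition in \eqref{class}, $q=O(\varsigma A|\tau|^2)$ at each of $p,a,b,n$. From $V(n)=V(a)$ and \eqref{id} we get $\big||n|^2-|a|^2\big|\lesssim X^2|\tau|^2$. The second condition in \eqref{class} then gives $\big||p|^2-|a|^2\big|\lesssim\varsigma X^2|\tau|^2$. By \eqref{id} again,
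\[
V(p)=V(a)+O(\varsigma X^2|\tau|^2)=V(n)+O(\varsigma X^2|\tau|^2).
\]
The second identity in \eqref{id} now yields
\[
0=\varphi(n)-\varphi(b)-\varphi(p)=3\xi\,\xi_p\xi_b|\tau|^2+O(\varsigma AX^2|\tau|^2).
\]
Since $\xi\xi_p\xi_b\sim AX^2$, this is impossible for small $\varsigma$. This proves \eqref{curv}.

Consequently $\mathcal J$ is a union of $O(\log X)$ intervals with the following property. On each of them, one of the functions $\psi=\lambda_1\eta(\xi)$, $\psi=\lambda_2\zeta(\xi)$ satisfies either $\nu\le|\psi''|\le2\nu$ for some $\nu\gtrsim A/N^2$, or $|\psi''|\ge A$.

By \eqref{class}, $\psi$ varies by $O(A)$, and the length $l$ of the interval is $O(A)$. Hence $\nu l^2\lesssim A$ in the first case and $l\lesssim1$ in the second. By Theorem \ref{thm:BS} and \eqref{range2}, each interval contributes
\[
\lesssim A^{2/3}+A\delta+(\delta N^2/A)^{1/2}\lesssim\Lambda X^{2/3}
\]
values of $\xi$. Each value gives $O(1)$ points. This completes the proof of \eqref{goal}, and of Proposition \ref{prop:LW}.\qed

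\subsection{An example}
Let $M=\T^2\times\R$ and $\lambda_1=1$. Take a solution of Pell's equation $\eta^2-3\xi^2=1$, and let $a=(\xi,\eta,\zeta_a)$ and $b=(\xi,-\eta,\zeta_b)$ with $|\zeta_a|,|\zeta_b|\le1$. Then $\Omega(a,b)=O(\xi)$.

Testing with the characteristic functions of these segments and of their sum shows that \eqref{LW1} is sharp for $A=X$ and $\Lambda\sim1$. The unbounded direction thus yields no smoothing, and the argument of the next section has no regularity to spare in $H^1$.

\section{Energy estimates}\label{sec:en}
\begin{proposition}\label{prop:Lip}
For every $R\ge1$ there is $T(R)>0$ with the following property. If $u,v$ are solutions on a compact interval $J$ of length at most $T(R)$, both bounded by $R$ in $Y$, then
\[
\sup_J\|u-v\|_W\le2\inf_J\|u-v\|_W .
\]
\end{proposition}
\begin{proof}
It suffices to prove \eqref{scheme} on every sufficiently short interval $J=[t_1,t_2]$. Let $T=|J|$, and let $w,U$ be as in \eqref{lin}.

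By Corollary \ref{cor:sol}, $\|w\|_{F_2^{-1/2}}$ is finite, and $U$ satisfies \eqref{uF} as well as \eqref{hyp} with $\gamma=2/3$. Proposition \ref{prop:nl} with $\rho=-1/2$ and $q=2$ gives the first line of \eqref{scheme}. Below, $\beta_X=\beta_X(w)$ with $q=2$.

By \eqref{prod} we have $\cL w\in L^\infty(J;W)$, so $\|w\|_W^2$ is absolutely continuous. The mean $\Pi w$ is constant in time. Let $w_\pm$ be the parts of $w$ with $\pm\xi>0$, so that $w_-=\overline{w_+}$. Then
\begin{equation}\label{ident}
\frac d{dt}\|w\|_W^2=-2i\int Uw\,(w_+-w_-)=4\operatorname{Im}\int U\big(w_+^2+w_+\Pi w\big).
\end{equation}

The term with $\Pi w$ is handled by Lemma \ref{lem:bil} and the Cauchy-Schwarz inequality in $\xi$. Its integral over $J$ is bounded by
\[
T\|\Pi w\|\sum_X\|\Pi(U_XP_Xw_+)\|_J\lesssim T^{1/2}R\|\Pi w\|\sum_XX^{-2/3}\beta_X\lesssim T^{1/2}R\|w\|^2_{F_2^{-1/2}} .
\]

For the main term we decompose $w_+^2$ into the products $P_Aw_+\,P_Xw_+$ with $A\le X$. Only $U_X+U_{2X}$ interacts with such a product. Fix $I\in\cI_{2X}$. For each frequency, let $f(a)$, $g(b)$, $h(n)$ be the rescaled $H^1(I)$-norms of
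\[
e^{-it\varphi(a)}\widehat{P_Aw_+}(t,a),\qquad e^{-it\varphi(b)}\widehat{P_Xw_+}(t,b),\qquad e^{-it\varphi(n)}(\widehat{U_X}+\widehat{U_{2X}})(t,n).
\]
By \eqref{sub} and \eqref{uF},
\[
\|f\|\lesssim\|w_A\|_{F(I)},\qquad\|g\|\lesssim\|w_X\|_{F(I)},\qquad X\|h\|\lesssim\big\||n|h\big\|\lesssim RX^{-r}.
\]
One integration by parts in time gives
\[
\Big|\int_I\!\int U\,P_Aw_+P_Xw_+\Big|\lesssim|I|\iint\frac{f(a)g(b)h(a+b)}{1+|I||\Omega(a,b)|}\,da\,db .
\]
Moreover,
\[
\frac1{1+|I||\Omega|}\lesssim\sum_{\Lambda=2^j/T,\ j\ge0}(T\Lambda)^{-1}1_{\{|\Omega|\le\Lambda X\}},\qquad\sum_\Lambda(T\Lambda)^{-1}\Lambda^{3/4}\lesssim T^{-3/4}.
\]
Proposition \ref{prop:LW} therefore bounds the contribution of $I$ by
\[
|I|\,T^{-3/4}R\,(A/X)^\omega(AX)^{-1/2}\|w_A\|_{F(I)}\|w_X\|_{F(I)} .
\]
Here $\omega=1/4$ on $\T^2\times\R$, and $\omega=r-1/3-\ep>0$ on $\T^3$. We sum over $I$ using \eqref{sub}, and then over $A\le X$. The result is
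\[
\lesssim T^{1/4}R\sum_{A\le X}(A/X)^\omega A^{-1/2}\beta_A\,X^{-1/2}\beta_X\lesssim T^{1/4}R\|w\|^2_{F_2^{-1/2}} .
\]
This proves the second line of \eqref{scheme}.
\end{proof}

\section{Proof of the theorems}\label{sec:pf}
Proposition \ref{prop:Lip} gives uniqueness in $L^\infty_tY$. We next use it to propagate regularity.

Let $\sigma>5/2$. A solution $u\in C_tH^\sigma$ belongs to $C^1_tW$. Compare $u$ with $u(\cdot+h)$ and let $h\to0$. On any interval $J$ as in Proposition \ref{prop:Lip} we find
\begin{equation}\label{ut}
\sup_J\|\partial_tu\|_W\le2\inf_J\|\partial_tu\|_W .
\end{equation}
Also, by the equation and $H^1\cdot H^1\subseteq H^{1/2}$,
\begin{equation}\label{ell}
\big|\|\partial_tu\|_W-\|\varphi(D)u\|_W\big|\lesssim\|u\|_{H^1}^2 .
\end{equation}

\begin{lemma}\label{lem:cont}
Let $\sigma>5/2$ and $T^*<\infty$. If a solution $u\in C([0,T^*);H^\sigma)$ is bounded in $Y$, then it is bounded in $H^\sigma$. In particular it extends beyond $T^*$.
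\end{lemma}
\begin{proof}
By \eqref{ut} and \eqref{ell}, the norm $\|\varphi(D)u\|_W=\||\xi|^{1/2}|n|^2\hat u\|$ is bounded on $[0,T^*)$. For $K\ge2$ we have
\[
\int_{\xi\ne0,\ |n|\le K}\frac{dn}{|\xi||n|^2}\lesssim\log^2K .
\]
The mean $\Pi u$ is constant in time and belongs to $H^\sigma$. Thus
\[
\big\||n|\hat u(t)\big\|_{L^1}\le C\log K+CK^{5/2-\sigma}\|u(t)\|_{H^\sigma},
\]
with $C$ independent of $t$ and $K$. As in \cite{BG}, we choose $K$ to be a power of $2+\|u(t)\|_{H^\sigma}$. The classical energy inequality then becomes
\[
\frac d{dt}\|u\|_{H^\sigma}^2\lesssim\big\||n|\hat u\big\|_{L^1}\|u\|_{H^\sigma}^2\lesssim\log(2+\|u\|_{H^\sigma})\|u\|_{H^\sigma}^2,
\]
and Gr\"onwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $Y=H^1$. By the conservation laws and Lemma \ref{lem:cont}, $H^\sigma$-solutions are global. Together with uniqueness, this proves (i) and (iii).

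Let $u_0\in H^1$ and approximate it in $H^1$ by smooth data. The corresponding solutions are bounded in $H^1$. By iterating Proposition \ref{prop:Lip}, they are Cauchy in $C([-T,T];W)$ for every $T$. Interpolation with the $H^1$-bound gives convergence in $L^2\cap L^3$.

The limit $u$ is a global solution that conserves mass and satisfies $E(u(t))\le E(u_0)$ for all $t\in\R$. Apply the same construction to the datum $u(t)$. By uniqueness we obtain the reverse inequality, so the energy is conserved. The Lipschitz bound in (ii) follows by iterating Proposition \ref{prop:Lip}.

Finally, let $u_0^k\to u_0$ in $H^1$ and $t_k\to t$. Then $u^k(t_k)\to u(t)$ in $L^2\cap L^3$ and weakly in $H^1$. The energies converge, so the convergence is strong in $H^1$. This proves both $u\in C(\R;H^1)$ and the continuous dependence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In part (ii) we may assume $r<1/2$. It then follows from Proposition \ref{prop:Lip} and Lemma \ref{lem:cont}.

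For part (i), choose $r\in(1/3,1/2)$ with $r\le s-1$. Since $|\xi|^3\le|\varphi|$, we have $\cH^s\subseteq Y$. We use the Bona-Smith argument \cite{BS} with frequency envelopes \cite{Tao}, but decompose according to the size of $\varphi$.

For $j\ge0$ let $\Delta_j$ project to $2^j\le|\varphi(n)|<2^{j+1}$, so that $1=\Pi+\sum_j\Delta_j$. With $\alpha=1/2+(s-1)/3\in(1/2,1)$ we have
\[
\|\Delta_jf\|_{\cH^s}\sim2^{\alpha j}\|\Delta_jf\|_W,\qquad\|\Pi f\|_{\cH^s}=\|\Pi f\|_{H^1}.
\]

First let $u_0$ be a trigonometric polynomial with $\|u_0\|_{\cH^s}\le R$. Put $\ep=(1-\alpha)/2$ and
\[
c_j=2^{-\ep j}+\sum_i2^{-\ep|i-j|}\|\Delta_iu_0\|_{\cH^s}.
\]
Then $\|c\|_{\ell^2}\lesssim1+R$ and $c_j\le2^{\ep|i-j|}c_i$. Let $u^j$ be the smooth solution with datum $\Pi u_0+\sum_{i<j}\Delta_iu_0$. Thus $u^0=\Pi u_0$ is stationary, and $u^j=u$ for large $j$. By conservation, all $u^j$ are bounded in $H^1$ in terms of $R$.

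Suppose that all $u^j$ are bounded by $R'$ in $Y$ on $[0,T']$, where $T'\le T(R')$. Proposition \ref{prop:Lip}, \eqref{ut} and \eqref{ell} give on this interval
\[
\|u^{j+1}-u^j\|_W\lesssim2^{-\alpha j}c_j,\qquad\|\varphi(D)u^j\|_W\lesssim_R2^{(1-\alpha)j}c_j .
\]
The constants do not depend on $R'$. Therefore
\[
\|\Delta_i(u^{j+1}-u^j)\|_{\cH^s}\lesssim_Rc_j\min\big(2^{\alpha(i-j)},2^{(1-\alpha)(j-i)}\big).
\]
Summing over $j$ yields
\begin{equation}\label{env}
\|\Delta_iu^k(t)\|_{\cH^s}\lesssim_Rc_i\qquad\text{for all }i,k .
\end{equation}
In particular $\|u^k(t)\|_Y\le C(R)$. Take $R'=2C(R)$. A continuity argument and Lemma \ref{lem:cont} show that all $u^k$ exist and satisfy \eqref{env} on $[0,T(R')]$. Negative times are treated in the same way.

Now let a sequence of trigonometric polynomials converge in $\cH^s$. Their envelopes converge in $\ell^2$, so by \eqref{env} the tails $\sum_{i>i_0}\Delta_i$ of the solutions are uniformly small in $\cH^s$. Each component $\Delta_i$ converges by Proposition \ref{prop:Lip}, and the means converge in $H^1$. Hence the solutions converge in $C_t\cH^s$.

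This gives existence for all data in $\cH^s$, and \eqref{env} passes to the limit. The same argument, applied to an arbitrary convergent sequence of data, gives continuous dependence.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHT} I. Bejenaru, S. Herr, D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. 26 (2010).
\bibitem{BCW} J. Bennett, A. Carbery, J. Wright, \emph{A non-linear generalisation of the Loomis-Whitney inequality and applications}, Math. Res. Lett. 12 (2005).
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{BS} J. L. Bona, R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).
\bibitem{Bor} O. Bordell\`es, \emph{Arithmetic Tales}, Springer, 2012.
\bibitem{BR} F. Bozgan, A. F. Radu, \emph{Global well-posedness of KP-I on $\T^2$ in the energy space}, arXiv:2612.48744.
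\bibitem{BrS} M. Branton, P. Sargos, \emph{Points entiers au voisinage d'une courbe plane \`a tr\`es faible courbure}, Bull. Sci. Math. 118 (1994).
\bibitem{BG} H. Brezis, T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980).
\bibitem{CL} G. Cao-Labora, \emph{Low regularity analysis of the Zakharov-Kuznetsov equation on $\R\times\T$}, arXiv:2502.01818.
\bibitem{HK} S. Herr, S. Kinoshita, \emph{Subcritical well-posedness results for the Zakharov-Kuznetsov equation in dimension three and higher}, arXiv:2001.09047.
\bibitem{IT} M. Ifrim, D. Tataru, \emph{Well-posedness and dispersive decay of small data solutions for the Benjamin-Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\bibitem{IKT} A. D. Ionescu, C. E. Kenig, D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. 173 (2008).
\bibitem{Kato} T. Kato, \emph{Quasi-linear equations of evolution, with applications to partial differential equations}, Lecture Notes in Math. 448, Springer, 1975.
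\bibitem{Kin} S. Kinoshita, \emph{Global well-posedness for the Cauchy problem of the Zakharov-Kuznetsov equation in 2D}, arXiv:1905.01490.
\bibitem{KS} S. Kinoshita, R. Schippa, \emph{Loomis-Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov-Kuznetsov equation}, arXiv:2003.02694.
\bibitem{KSt} H. Koch, S. Steinerberger, \emph{Convolution estimates for singular measures and some global nonlinear Brascamp-Lieb inequalities}, arXiv:1404.4536.
\bibitem{LLS} D. Lannes, F. Linares, J.-C. Saut, \emph{The Cauchy problem for the Euler-Poisson system and derivation of the Zakharov-Kuznetsov equation}, Progr. Nonlinear Differential Equations Appl. 84 (2013).
\bibitem{LPRT} F. Linares, M. Panthee, T. Robert, N. Tzvetkov, \emph{On the periodic Zakharov-Kuznetsov equation}, arXiv:1809.02027.
\bibitem{MP} L. Molinet, D. Pilod, \emph{Bilinear Strichartz estimates for the Zakharov-Kuznetsov equation and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).
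\bibitem{MV} L. Molinet, S. Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE 8 (2015).
\bibitem{RV} F. Ribaud, S. Vento, \emph{Well-posedness results for the 3D Zakharov-Kuznetsov equation}, arXiv:1111.2850.
\bibitem{Sch} R. Schippa, \emph{On the Cauchy problem for higher dimensional Benjamin-Ono and Zakharov-Kuznetsov equations}, arXiv:1903.02027.
\bibitem{TT} H. Takaoka, N. Tzvetkov, \emph{On 2D nonlinear Schr\"odinger equations with data on $\R\times\T$}, J. Funct. Anal. 182 (2001).
\bibitem{Tao} T. Tao, \emph{Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. 1 (2004).
\bibitem{WY} Z. Wan, K. Yang, \emph{Lossless subcritical decoupling for positively curved hypersurfaces}, arXiv:2612.48329.
\bibitem{ZK} V. E. Zakharov, E. A. Kuznetsov, \emph{Three-dimensional solitons}, Sov. Phys. JETP 39 (1974).
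\end{thebibliography}

\end{document}
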